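\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[teor]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Ex{\mathbb{E}}
\def\eps{\varepsilon}
\def\cone{\mathcal{C}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[Crystalline evolutions in random media]{Homogenization of crystalline evolutions in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the motion of subsets of $\R^N$ by crystalline mean curvature under a constant driving force and a rapidly oscillating random forcing term. The dimension, the polyhedral Wulff shape and the bounded initial set are arbitrary, and the total force may change sign. For all but countably many values of the driving force, the level set flow converges almost surely, and for all times, to a deterministic flow. Facets and edges feel only the mean of the forcing term. In the other directions the effective velocity comes from a constrained growth problem, and the front can be blocked.
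\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the limit as $\eps\to0$ of subsets of $\R^N$, $N\ge2$, that move with inward normal velocity
\begin{equation}\label{e:law}
v=\mu(\nu)\Bigl(\kappa_\sigma+c+g\Bigl(\frac x\eps\Bigr)\Bigr).
\end{equation}
Here $\nu$ is the outer normal, the norm $\mu$ is a mobility, $\kappa_\sigma$ is the mean curvature for a crystalline norm $\sigma$, and $c\in\R$ is a driving force. The medium $g$ is a bounded random field with mean zero and finite range of dependence (see Section \ref{s:medium}).

Braides, Malusa and Novaga \cite{BMN} determined the limit of \eqref{e:law} in the plane, for the square anisotropy and a periodic medium made of layers of two phases. Their theorem covers coordinate polyrectangles, and by approximation convex sets. It shows that the effective motion differs from the gradient flow of the averaged energy. Malusa and Novaga \cite{MN} then treated a periodic chessboard. Both papers follow the edges one by one through systems of ODEs, which requires exact knowledge of the microstructure. For the isotropic version of the periodic problem see \cite{CNV}.

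We prove such a homogenization theorem for disordered media, in every dimension, for every crystalline norm and for general initial sets, past singularities. The effective law is
\begin{equation}\label{e:efflaw}
v=\mu(\nu)\,\kappa_\sigma+H(\nu,c),
\end{equation}
with a deterministic function $H$ that is nondecreasing in $c$. Almost sure convergence holds for every $c$ outside a countable set, and for every $c$ such that $c+g$ stays away from zero (see Theorem \ref{t:main}). If $\nu$ is normal to a face of positive dimension of the Wulff shape, then $H(\nu,c)=c\mu(\nu)$, as the averaged energy predicts. In the other directions this prediction can fail, and the medium can block the front (Remark \ref{r:pin}).

I know of no earlier homogenization theorem for crystalline flows in random media. For the isotropic curvature with a coefficient of order $\eps$, where the limit is a first order equation, Armstrong and Cardaliaguet \cite{AC} proved stochastic homogenization under a coercivity condition. Fischer and Ingmanns \cite{FI} treated fronts that advance through random obstacles. Pinned and ballistic regimes of related models are studied in \cite{DDS,BT}. Here the curvature survives in the limit, and we do not need to know whether the front is pinned.

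The result has two limitations. I do not know whether the exceptional set of driving forces is empty. Moreover, $g$ has to be a Lipschitz function of independent Gaussian variables, with constant mean. This allows independent uniformly distributed amplitudes, but it excludes Bernoulli amplitudes and the periodic media of \cite{BMN,MN}.

At the microscopic scale the curvature has coefficient $1/\eps$. Away from the singular directions of $\sigma$ it acts as a constraint: the set must be monotone with respect to a cone. This constraint transmits forces instantly along facets. The main step of the proof shows that in a random medium it nevertheless has a finite speed of propagation, at the price of an arbitrarily small change of $c$.

Several tools are borrowed. Concentration comes from Talagrand's inequality \cite{CEL} and the averaging trick of Benjamini, Kalai and Schramm \cite{BKS}. The discrete scheme is a constrained form of that of Almgren, Taylor and Wang \cite{ATW}. It is compared with the flow by doubling the time variable as in \cite{CL}, and by the sorting argument of \cite{GGLRS}. Shifts in the doubling of variables, and integration by parts against Cahn--Hoffman fields, come from the comparison proofs in \cite{GP1,CMNP1}.

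The paper is organized as follows. Section \ref{s:sett} describes the flow and the medium. Section \ref{s:mono} studies the constrained microscopic motion and shows that it has an asymptotic speed. In Section \ref{s:eff} we state and prove the convergence theorem.

\section{Setting of the problem}\label{s:sett}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and for the Lebesgue measure, $\dist$ for the Euclidean distance, and $B_r(y)$ for open Euclidean balls, with $B_r=B_r(0)$. A \emph{dyadic} number is an integer power of $2$. Constants $C$ may change from line to line.

The mobility $\mu$ is a norm, and $\|\cdot\|$ is its dual norm. The signed distance to a set $F$ in the norm $\|\cdot\|$, negative inside $F$, is denoted by $d_F$.

\subsection{The crystalline anisotropy}
Let $\sigma$ be a norm whose Wulff shape $W=\partial\sigma(0)$ is a polytope. Thus $z\in\partial\sigma(p)$ if and only if $z\in W$ and $z\cdot p=\sigma(p)$. Let $\Sigma$ be the closed cone on which $\sigma$ is not differentiable. For $p\in\Sigma$ the set $\partial\sigma(p)$ contains an edge of $W$. The components of $\R^N\setminus\Sigma$ are the interiors of the cones
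\[
K_e=\{p:\ \sigma(p)=e\cdot p\},\qquad e\ \text{a vertex of }W.
\]

\subsection{Forced crystalline curvature flow}
An \emph{initial datum} is a continuous function $u_0$ that is constant outside a compact set. We consider the level set equations
\begin{equation}\label{e:pde}
u_t=\mu(\nabla u)\bigl(\dive\partial\sigma(\nabla u)+f(x)\bigr)+b(\nabla u),\qquad u(\cdot,0)=u_0,
\end{equation}
where $f$ is bounded and Lipschitz, $b$ is continuous and positively $1$-homogeneous, and one of $f$, $b$ vanishes.

We use the following known result. Problem \eqref{e:pde} has a unique continuous viscosity solution $u$ in the sense of Giga and Po\v z\'ar. If $\sigma_m\to\sigma$ are smooth elliptic norms, then $u$ is the locally uniform limit of the usual viscosity solutions $u_m$ of \eqref{e:pde} with $\sigma_m$ in place of $\sigma$. See \cite[Theorems 1.4--1.6]{GP1} for $f=0$, and \cite{GP2,CMNP1,CMNP2} for $b=0$. In particular $u$ is nondecreasing in $(u_0,f,b)$, and $u_0\mapsto u$ does not increase uniform distances.

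The next definition records what we need to know about the sublevel sets of $u$.

\begin{Definition}[Calibrated flows]\label{d:cal}
Let $\beta>0$. A closed set $E\subset\R^N\times[0,\infty)$ is a \emph{calibrated flow with data $(f,b,\beta)$} if the following hold.
\begin{itemize}
\item[(a)] There is $C$ such that, for $(x,t)\in E$ and $0<s\le\min\{t,1\}$, some $(x',t-s)\in E$ satisfies $|x'-x|\le C\sqrt s$.
\item[(b)] Let $t_*\in(0,\infty]$ and $t\in\R$, let $k\in C^2(\R^{N+1})$ tend to $+\infty$ at infinity, and set
\[
a(x)=\min\{k(x-x',t-t'):\ (x',t')\in E,\ t'\le t_*\}.
\]
Let $S\subset\R^N$ be compact and $\Gamma\in C(\R^N)$. Suppose that, for every $x\in S$ and every minimizer $(x',t')$, the gradient $(q,\tau)=Dk(x-x',t-t')$ satisfies
\[
t'>0,\qquad q\ne0,\qquad \tau<\mu(q)\bigl(\Gamma(x)+f(x')\bigr)+b(q).
\]
Then near $S$ there is a field $z$ with $z\in\partial\sigma(\nabla a)$ a.e.\ and $\beta\dive z\le\Gamma$ in distributions.
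\end{itemize}
\end{Definition}

A calibrated flow remains one if $f$ is decreased. The coefficient $\beta$ of the curvature will only serve to rescale time.

\begin{lemma}\label{l:cal}
Let $u$ solve \eqref{e:pde} and let $\lambda\in\R$. There is a calibrated flow $E$ with data $(f,b,1)$ such that $\{u<\lambda\}\subset E\subset\{u\le\lambda\}$. The constant in \textup{(a)} depends only on $\sigma$, $\mu$, $\sup|f|$ and $\max_{|p|=1}|b(p)|$.
\end{lemma}

\begin{proof}
Let $E$ be a subsequential Kuratowski limit of $E_m=\{u_m\le\lambda\}$. The inclusions are clear. Comparison with $\sigma_m$-Wulff shapes whose radius solves $r'=-C(1+1/r)$ gives (a) for $E_m$, and hence for $E$. By (a), $E_m\cap\{t\le t_*\}$ converges to $E\cap\{t\le t_*\}$.

Define $a_m$ as in (b), with $E_m$ in place of $E$. The functions $a_m$ are locally uniformly semiconcave and converge locally uniformly to $a$. Limits of minimizers are minimizers. So, for large $m$, the hypothesis of (b) holds for $a_m$ in a fixed neighbourhood $O$ of $S$, with $|q|$ bounded below.

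Let $a_m$ be twice differentiable at $x\in O$, with minimizer $(x',t')$. The function
\[
(y,s)\mapsto a_m(y+x-x')-k(x-x',t-s)
\]
is nonpositive on $E_m\cap\{s\le t_*\}$ and vanishes at $(x',t')$. Since $1-\one_{E_m}$ is a viscosity supersolution, up to the terminal time $t_*$ \cite{Gi}, we get
\[
\tau\ge\mu(q)\bigl(\tr(D^2\sigma_m(q)D^2a_m(x))+f(x')\bigr)+b(q),\qquad q=\nabla a_m(x).
\]
Hence $\tr(D^2\sigma_m(\nabla a_m)D^2a_m)\le\Gamma$ a.e.\ in $O$.

Modify $\sigma_m$ near the origin so that it is smooth and convex, and mollify $a_m$. Semiconcavity allows the use of Fatou's lemma, which gives $\dive\nabla\sigma_m(\nabla a_m)\le\Gamma$ in distributions. Since $\nabla a_m\to\nabla a$ a.e., any weak$^*$ limit $z$ of $\nabla\sigma_m(\nabla a_m)$ has the required properties.
\end{proof}

\subsection{The random forcing term}\label{s:medium}
Let $X=(X_j)_{j\in\Z^N}$ be independent standard Gaussian vectors of a fixed dimension. We assume that $g(y)=g(y,X)$ satisfies, for some $L\ge1$:
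\begin{itemize}
\item[(G1)] $|g|\le L$ and $|g(y,X)-g(y',X')|\le L|y-y'|+L\|X-X'\|_\infty$;
\item[(G2)] $g(y+j,X)=g(y,X_{\cdot+j})$ for $j\in\Z^N$, and $g(y,X)$ depends only on the $X_j$ with $|j-y|\le L$;
\item[(G3)] $\Ex g(y)=0$ for every $y$.
\end{itemize}
The field $-g$ satisfies the same assumptions. The model case is
\begin{equation}\label{e:example}
g(y)=\sum_{j\in\Z^N}\xi(X_j)\,\phi(y-j),
\end{equation}
where $\xi$ is bounded and Lipschitz with $\Ex\xi(X_0)=0$, and the functions $\phi(\cdot-j)$ form a Lipschitz partition of unity with compact supports. For instance, the $\xi(X_j)$ may be uniformly distributed on a symmetric interval.

A family of cubes of a grid is \emph{connected} if the union of their closures is connected.

\begin{lemma}\label{l:prob}
\begin{itemize}
\item[(i)] For every $\eta>0$ there is $C$ such that, for $r,\ell\ge1$, the following holds with probability at least $1-Cr^{2N}e^{-\ell/C}$. The average of $g$ on every segment of length at least $\ell$ in a given cube of side $r$ lies in $[-\eta,\eta]$.
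\item[(ii)] Let each cube of a grid be bad with probability at most $q$. Assume independence for cubes that are pairwise more than $D$ steps apart. The probability that a given cube belongs to a connected family of $m$ cubes, at least $l$ of which are bad, is at most $C_N^m\,q^{l/(2D+1)^N}$.
\item[(iii)] Let $f$ depend on finitely many $X_j$, be bounded by $A$, and be $A$-Lipschitz for $\|\cdot\|_\infty$. If $\bar f$ is the average of $n\ge2$ distinct lattice translates of $f$, then $\Ex(\bar f-\Ex f)^4\le C(A)(\log n)^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (G1) it suffices to bound the averages by $\eta/2$ on $Cr^{2N}$ segments. Cut each of them into pieces of length about one, and group the pieces into boundedly many independent families. Hoeffding's inequality gives the claim.

(ii) There are at most $C^m$ connected families, and each has $2^m$ subfamilies. Among $l$ cubes, at least $l/(2D+1)^N$ are pairwise more than $D$ steps apart.

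(iii) The Gaussian form of Talagrand's inequality \cite{CEL} states that
\[
\Var\psi\le C\sum_i\frac{\|\partial_i\psi\|_2^2}{1+\log(\|\partial_i\psi\|_2/\|\partial_i\psi\|_1)}
\]
for Lipschitz $\psi$, with a universal constant $C$. We split the sum according to whether the ratio of the two norms exceeds $n^{1/4}$, and obtain
\[
\Var\psi\le\frac C{\log n}\sum_i\|\partial_i\psi\|_2^2+C\sqrt n\sum_i\|\partial_i\psi\|_1^2 .
\]
Almost everywhere $\sum_i|\partial_if|\le A$, and the same holds for $\bar f$. By stationarity $\|\partial_i\bar f\|_1\le A/n$. The choice $\psi=\bar f$ gives $\Var\bar f\le C/\log n$. For $\psi=(\bar f-\Ex f)^2$ the first sum is at most $4A^2\Var\bar f$ and the second is at most $C/n$. Hence $\Var\psi\le C(\log n)^{-2}$, and (iii) follows.
\end{proof}

\section{Monotone evolutions}\label{s:mono}

In this section we use the microscopic variable $y=x/\eps$. We fix a vertex $e$ of $W$, numbers $c\in\R$ and $M>|c|+L+10$, a tolerance $\eta\in(0,1)$ and a dyadic time step $h<1$. The forcing terms have the form $g\one_U+s$, where $U$ is a ball or $\R^N$, and $|s|+L<M$.

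\subsection{Lower sets}
Let $\cone$ be the convex cone generated by $e-W$. It is the dual cone of $K_e$, and $e$ lies in its interior. We write $x\le y$ if $y-x\in\cone$.

A \emph{lower set} is an open set $F\neq\emptyset,\R^N$ with $F-\cone\subset F$. It is a Lipschitz subgraph in the direction $e$. The function $d_F$ is nondecreasing for $\le$, and $d_F(y+te)\ge d_F(y)+t/C$ for $t\ge0$. We call $F$ \emph{proper} if $F\cap(y+\cone)$ and $(y-\cone)\setminus F$ are bounded for every $y$.

A lower set $F$ is \emph{inner minimal} for a locally bounded function $f$ if $\int_{F\setminus G}f\le0$ for every lower set $G$ such that $F\setminus G$ is bounded. It is \emph{outer minimal} if $\int_{G\setminus F}f\ge0$ for every lower set $G$ such that $G\setminus F$ is bounded.

\begin{Definition}
A \emph{monotone evolution} with forcing $\varphi$ is a sequence $(F_n)_{n\ge0}$ of proper lower sets such that $F_{n+1}$ is inner and outer minimal for $d_{F_n}/h+\varphi$, and
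\[
\{d_{F_n}<-Mh\}\subset F_{n+1}\subset\{d_{F_n}<Mh\}.
\]
\end{Definition}

In particular, with $M'=CM$,
\begin{equation}\label{e:speed}
F_n-M'he\subset F_{n+1}\subset F_n+M'he .
\end{equation}
The sets $\R^N\setminus\overline{F_n}$ form a monotone evolution for the vertex $-e$ and the forcing $-\varphi$. We refer to this as \emph{symmetry}.

\begin{lemma}\label{l:exist}
From every proper lower set there starts a \emph{canonical} monotone evolution, which commutes with translations, increases with $F_0$ and decreases with $\varphi$.

Moreover, let $(F_n)$ and $(G_n)$ be any monotone evolutions with forcings $\varphi$ and $\psi$, such that $F_0\subset G_0$. If for $n\le J$ the set $F_n\setminus G_n$ lies in a bounded set on which $\varphi>\psi$, then $F_J\subset G_J$.
\end{lemma}

\begin{proof}
Let $f=d_{F_0}/h+\varphi$. Define $F_1$ as the union of all inner minimal lower sets contained in $\{d_{F_0}<Mh\}$. One of them is $\{d_{F_0}<-Mh\}$. This definition has the stated monotonicity and covariance.

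Write $F_1$ as a countable union of such sets $A_i$. If $F_1\setminus G$ is bounded, it is the disjoint union of the sets $A_i\setminus(G\cup A_1\cup\dots\cup A_{i-1})$. The integral of $f$ on each of them is nonpositive, so $F_1$ is inner minimal.

Now let $G\setminus F_1$ be bounded. By compactness of Lipschitz graphs, some $G'$ minimizes $\int_{G'\setminus F_1}f$ among the lower sets between $F_1$ and $(F_1\cup G)\cap\{d_{F_0}<Mh\}$. Splitting any set removed from $G'$ into its parts inside and outside $F_1$, we see that $G'$ is inner minimal. Hence $G'=F_1$. Since $f>0$ on $\{d_{F_0}\ge Mh\}$, the set $F_1$ is outer minimal. We then iterate.

For the last statement, assume $F_n\subset G_n$ and put $D=F_{n+1}\setminus G_{n+1}$. Then
\[
\int_D(d_{F_n}/h+\varphi)\le0\le\int_D(d_{G_n}/h+\psi).
\]
As $d_{F_n}\ge d_{G_n}$, this forces $|D|=0$, that is, $F_{n+1}\subset G_{n+1}$.
\end{proof}

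\subsection{Finite speed of propagation}
Put $\alpha=1/(4N)$. Let $r_0$ be a large dyadic number, depending only on $\eta,h,M,L,\sigma,\mu$. A dyadic cube $Q$ of side $r\ge r_0$ is \emph{$U$-bad} if $5Q\cap U$ contains a segment of length at least $r^\alpha$ on which the average of $g$ has modulus larger than $\eta/(8N)$. Here $5Q$ is the concentric cube of side $5r$.

Let $\varrho_U(y)$ be the smallest dyadic $r\ge r_0$ such that no $U$-bad cube of side at least $r$ contains $y$. It increases with $U$ and depends only on $g|_U$. A \emph{chain} for $\varrho_U$ is a sequence of points with $|y_{i+1}-y_i|\le\varrho_U(y_i)$.

\begin{lemma}\label{l:chain}
With probability at least $1-C/n$, we have $\varrho_U\le(\log n)^C$ in $B_n$, and every chain $y_0,\dots,y_k$ with $y_0,\dots,y_{k-1}\in B_n$ satisfies
\[
|y_k-y_0|\le2r_0k+(\log n)^C .
\]
\end{lemma}

\begin{proof}
It suffices to take $U=\R^N$. By Lemma \ref{l:prob}(i), a cube of side $r$ is bad with probability at most $\exp(-r^{\alpha/2})$. By Lemma \ref{l:prob}(ii) and a union bound, two facts hold with probability at least $1-C/n$. First, bad cubes that meet $B_n$ have side at most $(\log n)^{4/\alpha}$. Second, every connected family of $m$ cubes of side $r\ge r_0$ that meets $B_n$ contains at most $r^{-\alpha/4}m+(\log n)^2$ bad cubes.

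A link of the chain longer than $r_0$ has both ends in $5Q$ for some bad cube $Q$ that meets $B_n$. We attach the link to $Q$. If two links are attached to the same cube, we replace them, and all links between them, by a single link attached to that cube. So we may assume that each cube is used once.

Let $\ell$ be the length of the resulting polygonal line. The cubes of side $r$ that are used lie in a connected family of at most $C(\ell/r+1)$ cubes. Summing over dyadic $r\in[r_0,(\log n)^{4/\alpha}]$, we find
\[
\ell\le r_0k+C\sum_r r\bigl(r^{-\alpha/4}(\ell/r+1)+(\log n)^2\bigr)\le r_0k+\frac\ell2+(\log n)^C.\qedhere
\]
\end{proof}

The next lemma says that, along a long ordered segment, the evolution feels only the mean of the forcing.

\begin{lemma}\label{l:star}
Let $F,F'$ be consecutive sets of a monotone evolution with forcing $g\one_U+s$. Let $\varrho=\varrho_U(y)<\infty$ and $B_\varrho(y)\subset U$. If $x\le x'$ are points of $B_{\varrho/2}(y)$ with $|x'-x|\ge\sqrt\varrho/2$, then
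\[
x'\in F'\ \Longrightarrow\ \frac{d_F(x)}h+s<\eta,\qquad\qquad
x\notin F'\ \Longrightarrow\ \frac{d_F(x')}h+s>-\eta .
\]
\end{lemma}

\begin{proof}
Let $x'\in F'$, $\delta=\eta h/(4\|e\|)$ and $x_0=x-\delta e$. The set $A=F'\cap(x_0+\cone)$ is bounded and star-shaped with respect to $x_0$. It contains a tube of radius $\delta/C$ around the segment $[x,x']-\delta e/2$. So $|A|\ge\delta^{N-1}\sqrt\varrho/C$.

By the definition of $\varrho$, the average of $g$ has modulus at most $\eta/(8N)$ on every segment in $U$ that starts at $x_0$ and has length at least $\varrho^\alpha$. Integration by parts gives
\[
\Bigl|\int_0^rg(x_0+tv)\,t^{N-1}dt\Bigr|\le\frac{\eta}{4N}\,r^N+C\varrho^{1/4}\qquad\text{if }|v|=1,\ x_0+rv\in U.
\]
In polar coordinates this yields $|\int_{A}g\one_U|\le\eta|A|/4+C\varrho^{1/4}$. Moreover $d_F\ge d_F(x_0)\ge d_F(x)-\eta h/4$ on $A$. Since $F'\setminus A$ is a lower set, inner minimality gives
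\[
0\ge|A|\Bigl(\frac{d_F(x)}h+s-\frac\eta2\Bigr)-C\varrho^{1/4}.
\]
For large $r_0$ this proves the first implication. The second follows in the same way from outer minimality, with $A=(x'+\delta e-\cone)\setminus F'$.
\end{proof}

\begin{prop}[Locality of one step]\label{p:local}
Let $(F_n)$ and $(G_n)$ be monotone evolutions with forcings $g\one_U+s+4\eta$ and $g\one_U+s$. Let $\varrho=\varrho_U(y)<\infty$ and $B_\varrho(y)\subset U$. If $y\in F_{n+1}\setminus G_{n+1}$, then $F_n\setminus G_n$ meets $B_\varrho(y)$.
\end{prop}

\begin{proof}
Suppose that $F_n\cap B_\varrho(y)\subset G_n$. Define $\delta$ by $\delta(\|e\|/h+L|e|)=\eta$, and let
\[
D=(F_{n+1}+\delta e)\setminus G_{n+1}.
\]
If $x\le x'$ lie in $D$, so does every point between them for the order $\le$. Also, $D$ contains the ball of radius $\delta/C$ around $y+\delta e/2$.

On $D$ we have $d_{F_n}<(M+1)h$ and $d_{G_n}\ge-Mh$. If $d_{F_n}<d_{G_n}$ at a point of $D$, there is therefore a point of $F_n\setminus G_n$ within distance $CMh$ of it. Hence
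\begin{equation}\label{e:clean}
-Mh\le d_{G_n}\le d_{F_n}\le(M+1)h\qquad\text{on }D\cap B_{\varrho/2}(y).
\end{equation}

We claim that a point of $D\cap B_{\varrho/8}(y)$ is comparable, for $\le$, with no point of $D$ at distance $\sqrt\varrho$ or more. Otherwise there are $x\le x'$ in $D\cap B_{\varrho/4}(y)$ with $|x'-x|=\sqrt\varrho$. Let $w\in D$ be their midpoint. Lemma \ref{l:star}, applied to $w-\delta e\le x'-\delta e$ and to $x\le w$, gives
\[
d_{F_n}(w-\delta e)/h+s+4\eta<\eta,\qquad d_{G_n}(w)/h+s>-\eta .
\]
Thus $d_{F_n}(w)<d_{G_n}(w)$, contrary to \eqref{e:clean}. This proves the claim.

Let $f_1$ and $f_2$ be the functions for which $F_{n+1}+\delta e$ and $G_{n+1}$ are minimal by definition. By \eqref{e:clean} and the choice of $\delta$, on $D\cap B_{\varrho/2}(y)$ we have $|f_i|\le C$ and $f_1-f_2\ge3\eta$. Put $\iota=\exp(-\varrho^{1/4}/8)$, and define on $D$
\begin{gather*}
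\chi(x)=\bigl(\exp(-\varrho^{-3/4}|x-y|)-\iota\bigr)_+,\\
\chi_1(x)=\sup\{\chi(x'):x'\in D,\ x'\le x\},\qquad
\chi_2(x)=\sup\{\chi(x'):x'\in D,\ x'\ge x\}.
\end{gather*}
By the claim, $\chi_1$ and $\chi_2$ vanish outside $B_{\varrho/4}(y)$, and $0\le\chi_i-\chi\le C\varrho^{-1/4}\chi+C\iota$.

Up to null sets, each superlevel set of $\chi_1$ is $F_{n+1}+\delta e$ minus a lower set, and each superlevel set of $\chi_2$ is a lower set minus $G_{n+1}$. Hence $\int_D\chi_1f_1\le0\le\int_D\chi_2f_2$, and so
\[
3\eta\int_D\chi\le C\varrho^{-1/4}\int_D\chi+C\varrho^N\iota .
\]
Since $\int_D\chi\ge\delta^N/C$, this is impossible for large $r_0$.
\end{proof}

\subsection{The speed of flat fronts}
Let $p$ be a unit vector in the interior of $K_e$. Then
\begin{equation}\label{e:distS}
\dist(p,\Sigma)=\min\{p\cdot v:\ v\in\cone,\ |v|=1\}.
\end{equation}
For $|\theta|<\dist(p,\Sigma)$, the set
\[
V_\theta(y_0,\lambda)=\{y:\ p\cdot(y-y_0)-\theta|y-y_0|<\lambda\}
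\]
is therefore a proper lower set.

\begin{Definition}
Fix $p$ and $0<\theta<\dist(p,\Sigma)$, and let $T\in h\N$. The point $y_0$ is \emph{$(\omega,s)$-fast at scale $T$} if every monotone evolution with forcing $g+s$ and $F_0\subset V_\theta(y_0,\omega T)$ satisfies $y_0\notin F_{T/h}$. It is \emph{$(\omega,s)$-slow at scale $T$} if every monotone evolution with forcing $g+s$ and $F_0\supset V_{-\theta}(y_0,\omega T)$ satisfies $y_0\in\overline{F_{T/h}}$.
\end{Definition}

Symmetry exchanges the two notions. A fast point stays fast if $\omega$ or $\theta$ is decreased. We begin with the directions close to $\Sigma$.

\begin{prop}\label{p:wall}
Given $s$, there is $\theta_0>0$ such that almost surely the following holds for all large $n$. If $0<\theta<\dist(p,\Sigma)\le\theta_0$ and $n^{1/3}\le T\le n^{2/3}$, then every $y_0\in B_n$ is $(\mu(p)(s-2\eta),s)$-fast at scale $T$.
\end{prop}

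\begin{proof}
Let $v$ attain the minimum in \eqref{e:distS}, and write $\varrho=\varrho_{\R^N}$ and $J=T/h$. Let $y\in F_{i+1}$ and $x=y-\sqrt{\varrho(y)}\,v$. Lemma \ref{l:star} gives $d_{F_i}(x)<-h(s-\eta)$. So there is $y'\in F_i$ with
\[
\|y'-x\|\le h|s-\eta|,\qquad p\cdot(y'-x)\ge h\mu(p)(s-\eta).
\]
If $y_0\in F_J$, iteration gives a chain $y_0,\dots,y_J$ with $y_J\in F_0$.

By Lemma \ref{l:chain} for dyadic radii and the Borel--Cantelli lemma, for large $n$ this chain stays in $B_{2n}$ and $|y_J-y_0|\le3r_0J$. Let $S=\sum_{i<J}\sqrt{\varrho(y_i)}$. Since $|y_J-y_0+Sv|\le CT$, we also have $S\le Cr_0J$. Therefore
\[
p\cdot(y_J-y_0)-\theta|y_J-y_0|\ge\mu(p)(s-\eta)T-C\theta_0r_0T/h .
\]
For small $\theta_0$ this shows that $F_0\not\subset V_\theta(y_0,\mu(p)(s-2\eta)T)$.
\end{proof}

For a general direction we first work at a single scale.

\begin{prop}\label{p:scale}
Fix $p$ and a dyadic $\delta<1$. There are $\theta,\Lambda,C>0$ such that, for every large dyadic $T$, there are a number $m_T$ with $|m_T|\le M'|e|$ and an event $\mathcal G_T$ with the following properties.
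\begin{itemize}
\item[(i)] $\mathcal G_T$ depends only on the $X_j$ with $|j|\le4\Lambda T$, and it has probability at least $1-C(\log T)^{-2}$.
\item[(ii)] On $\mathcal G_T$, every point of $[0,\delta T)^N$ is $(m_T-C_0\delta,c+6\eta)$-fast and $(m_T+C_0\delta,c-6\eta)$-slow at scale $T$. The constant $C_0$ depends only on $\sigma$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\theta\le\delta h/r_0$ with $2\theta<\dist(p,\Sigma)$, and then a large $\Lambda$. Let $J=T/h$ and $U_j=B_{\Lambda T}(j)$ for $j\in\Z^N$. Let $Y_j(s)$ be the supremum of the $\omega$ for which the canonical evolution $(G_n)$ of the half-space $V_0(j,\omega T)$, with forcing $g\one_{U_j}+s$, satisfies $j\notin G_J$. By \eqref{e:speed}, $|Y_j|\le M'|e|$.

By monotonicity and (G1), $Y_j$ is nondecreasing in $s$ and
\[
Y_j(s,X')\le Y_j(s+L\|X-X'\|_\infty,X)
\]
when $X'$ is close to $X$. Hence the functions
\[
f_j=\frac1{2\eta}\int_{c-\eta}^{c+\eta}Y_j(s)\,ds
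\]
are Lipschitz for $\|\cdot\|_\infty$, uniformly in $T$. They are the translates of $f_0$.

Set $m_T=\Ex f_0$. Consider the event on which the average of the $f_j$ over $|j|\le\sqrt T$ is within $\delta$ of $m_T$, and on which the conclusion of Lemma \ref{l:chain} holds for $U=B_{2\Lambda T}$ and $n=\Lambda T/2$. It depends only on $g$ in $B_{2\Lambda T}$. By Lemma \ref{l:prob}(iii), its probability is at least $1-C(\log T)^{-2}$.

On this event, $Y_j(c+\eta)\ge m_T-\delta$ for some $|j|\le\sqrt T$. So the canonical evolution of $G_0=V_0(j,(m_T-2\delta)T)$ with forcing $g\one_{U_j}+c+\eta$ has $j\notin G_J$.

Let $j_+$ be a lattice point nearest to $C_1\delta Te$, and let $y_0\in j_++[0,\delta T)^N$. We choose $C_1=C_1(\sigma)$ so that $y_0\ge j$. Put $\omega=m_T-C_0\delta$. Let $(\hat F_n)$ be the canonical evolution of $V_{2\theta}(y_0,\omega T)$ with forcing $g\one_{U_j}+c+5\eta$.

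If $j\in\hat F_J$, Proposition \ref{p:local} produces a chain of $J$ links from $j$ to a point of $\hat F_0\setminus G_0$. By Lemma \ref{l:chain} this chain stays within distance $3r_0T/h$ of $j$, so the proposition applies at each step. But in that ball $\hat F_0\subset G_0$ if $C_0$ is large, by the choice of $\theta$. Hence $j\notin\hat F_J$, and so $y_0\notin\hat F_J$.

Finally, let $(F_n)$ have forcing $g+c+6\eta$ and $F_0\subset V_\theta(y_0,\omega T)$. By \eqref{e:speed}, for $n\le J$,
\[
F_n\setminus\hat F_n\subset B_{CMT/\theta}(y_0)\subset U_j .
\]
Lemma \ref{l:exist} gives $F_J\subset\hat F_J$. Thus $y_0$ is fast.

On the same event, $Y_j(c-\eta)\le m_T+\delta$ for some $|j|\le\sqrt T$. The same argument with all inclusions reversed shows that the points of $-j_++[0,\delta T)^N$ are slow. We take for $\mathcal G_T$ the intersection of the two translates of this event by $\pm j_+$.
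\end{proof}

It remains to compare different scales. A rare trap may stop the front forever, so a lower bound on the modulus of the speed need not pass to larger scales. An upper bound does, and this is enough.

\begin{prop}[Asymptotic speed]\label{p:speed}
Fix $p$ and $\delta>0$. There are $\theta>0$ and $\omega$, with $|\omega|\le M'|e|$, such that almost surely the following holds. For every $A>0$ and all large dyadic $T$, every point of $B_{AT}$ is $(\omega-\delta,c+6\eta)$-fast and $(\omega+\delta,c-6\eta)$-slow at scale $T$.
\end{prop}

\begin{proof}
We may take $\delta$ dyadic and prove the claim with $C\delta$ in place of $\delta$, where $C$ depends only on $\sigma$. Let $m_-$ and $m_+$ be the lower and upper limits of $m_T$ along dyadic $T$. Let $\omega$ be the point of $[m_-,m_+]$ closest to $0$. By symmetry we only treat fast points.

The probabilities that $\mathcal G_T$ fails are summable over dyadic $T$, and boundedly many cubes of side $\delta T$ cover $B_{AT}$. If $\omega=m_-$, the claim thus follows from the Borel--Cantelli lemma.

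Otherwise $\omega=\min\{m_+,0\}$. Fix a large dyadic $T$ with $m_T\ge\omega-\delta$, and let $\omega'=\omega-(C_0+1)\delta<0$. A cube of the grid of side $\delta T$ is \emph{good} if the corresponding translate of $\mathcal G_T$ occurs.

Let $(F_i)$ have forcing $g+c+6\eta$, let $J=T/h$, and let $y_0\in F_{nJ}$. We construct points $y_k\in F_{(n-k)J}$ with increments $\Delta_k=y_{k+1}-y_k$. If $y_k$ lies in a good cube, we can arrange that
\[
I_k:=p\cdot\Delta_k-\theta|\Delta_k|\ge\omega'T .
\]
Otherwise we take $\Delta_k=-M'Te$. In both cases $I_k\ge-C_2T$, with $C_2$ independent of $T$.

We now erase loops: on entering a cube, we pass directly to the last $y_k$ in that cube. This leaves a set $\mathcal K$ of at most $n$ indices, whose points $y_k$ lie in distinct cubes, and
\[
p\cdot(y_n-y_0)-\frac\theta2|y_n-y_0|\ge\sum_{k\in\mathcal K}I_k+\frac\theta2\sum_{k\in\mathcal K}|\Delta_k|-C\delta nT .
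\]
If $\sum_{\mathcal K}|\Delta_k|\ge2C_2nT/\theta$, the right-hand side is at least $-C\delta nT$. Otherwise the cubes in question lie in a connected family of at most $C_3n$ cubes that contains $y_0$.

Neither $C_3$ nor the range of dependence, counted in cubes, depends on $T$. Lemma \ref{l:prob}(ii) and the Borel--Cantelli lemma therefore give the following, if $T$ was chosen large enough. Almost surely, for every $A$ and all large $n$, each such family that meets $B_{AnT}$ has at most $\delta n/C_2$ cubes that are not good.

Since $\omega'<0$, in both cases the right-hand side is at least $(\omega'-C\delta)nT$. Thus every point of $B_{AnT}$ is $(\omega'-C\delta,c+6\eta)$-fast at scale $nT$, with $\theta/2$ in place of $\theta$.
\end{proof}

\section{Effective motion as $\eps\to0$}\label{s:eff}

Let $u^\eps_c$ be the solution of \eqref{e:pde} with $f=c+g(\cdot/\eps)$ and $b=0$. It is the level set flow of \eqref{e:law}. The effective velocity is constructed as a monotone function of $c$, which may have jumps. For this reason we interpret \eqref{e:efflaw} through averages in $c$.

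\begin{teor}[Effective motion]\label{t:main}
Let $N\ge2$, let $\sigma$ be a crystalline norm, let $\mu$ be a norm, and let $g$ satisfy \textup{(G1)--(G3)}. There are a deterministic function $H(p,c)$, positively $1$-homogeneous in $p$ and nondecreasing in $c$, and a deterministic, at most countable set $\mathcal N\subset\R$, such that the following hold.
\begin{itemize}
\item[(i)] $H(p,c)=c\mu(p)$ for $p\in\Sigma$. For every nondegenerate compact interval $I$, the function $H_I(p)=|I|^{-1}\int_IH(p,s)\,ds$ is continuous.
\item[(ii)] Let $v_I$ solve \eqref{e:pde} with $f=0$ and $b=H_I$. Almost surely, for every $c\notin\mathcal N$ and every initial datum,
\[
\lim_{\eps\to0}u_c^\eps=\lim_{\eta\to0}v_{[c-\eta,c+\eta]},
\]
and both limits exist locally uniformly in $\R^N\times[0,\infty)$.
\item[(iii)] Let $c$ be any number at which $H(p,\cdot)$ is continuous for every $p$. Then $H(\cdot,c)$ is continuous. Almost surely, for every initial datum, $u^\eps_c$ converges locally uniformly to the unique viscosity solution of
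\[
u_t=\mu(\nabla u)\dive\partial\sigma(\nabla u)+H(\nabla u,c),\qquad u(\cdot,0)=u_0 .
\]
This applies whenever $\inf_{y,X}(c+g)>0$ or $\sup_{y,X}(c+g)<0$.
\end{itemize}
\end{teor}

If the limit $u$ does not fatten at the level $\lambda$, in the sense that $\{u\le\lambda\}$ is the closure of $\{u<\lambda\}$, it follows that the space-time sets $\{u_c^\eps\le\lambda\}$ converge to $\{u\le\lambda\}$ in the Kuratowski sense.

\subsection{Comparison with monotone evolutions}

\begin{Definition}
Let $|p|=1$, $\omega\in\R$ and $r\in(0,1)$. A set $E$ is \emph{$(p,\omega,r)$-touched} at $\bx_0=(x_0,t_0)\in E$ if $|x_0|\le1/r$, $t_0\ge r$, and
\[
p\cdot(x-x_0)+\omega(t-t_0)\le|\bx-\bx_0|^2/r
\]
for all $\bx=(x,t)\in E$ with $t\le t_0$ and $|\bx-\bx_0|\le r$.
\end{Definition}

This property persists if $\omega$ is increased.

\begin{lemma}\label{l:bridge}
Let $\eta\in(0,1)$ and $|s|+L+1<M$, and let $h$ be small in terms of $\eta,M,L,\sigma,\mu$. For all $\omega\in\R$ and $\delta,r\in(0,1)$ there is $\iota>0$ with the following property.

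Let $p$ be a unit vector in the interior of $K_e$, let $0<\theta<\dist(p,\Sigma)$, and let $T\in h\N$ satisfy $1/\iota\le T\le\iota\theta^2/\eps$. Suppose that a calibrated flow $E$ with data $(s+g(\cdot/\eps),0,\beta)$, $\beta\ge r$, is $(p',\omega,r)$-touched at $(\eps y_0,t_0)$, where $|p'-p|\le\theta/2$. Then $y_0$ is not $(\omega+\delta,s-\eta)$-fast at scale $T$.
\end{lemma}

\begin{proof}
We dilate space and time by $1/\eps$, and translate so that the touching point becomes $(0,T)$. In these variables the conclusion of Definition \ref{d:cal}(b) reads $\dive z\le\eps\Gamma/\beta$. Let $(F_n)$ be the canonical evolution of $V_\theta(0,(\omega+\delta)T)$ with forcing $g+s-\eta$. We assume that $0\notin F_{T/h}$ and derive a contradiction.

Let $\gamma=\eta/(4L)$, $A=100(1+M'|e|)$ and $k(y,t)=|y|^2+A^2t^2$. We require $Ah\le\gamma/100$. Let $R=C_1T/\theta$, with $C_1$ large in terms of $\omega$ and $M$, and let
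\[
E'=\{(y,t)\in E:\ |y|\le2R,\ -1\le t\le T\}.
\]
For small $\iota$, the touching condition gives
\begin{equation}\label{e:window}
p\cdot y-\frac\theta2|y|\le\omega(T-t)+\frac{\delta T}2\qquad\text{on }E'.
\end{equation}
Together with \eqref{e:speed}, this implies for $(y,t)\in E'$ and $|nh-t|\le1$ that
\begin{equation}\label{e:deep}
t\le1\ \text{ or }\ |y|\ge R/2\quad\Longrightarrow\quad B_2(y)\subset F_n .
\end{equation}

\smallskip\noindent
\emph{Step 1: first contact.} Call $(y,t)\in E'$ a contact point if $k(x-y,nh-t)\le\gamma^2$ for some $n\ge0$ and some $x\notin F_n$. The contact points form a compact set that contains $(0,T)$. Let $t_*$ be the first contact time, and let $n$ be an index for which contact occurs at that time. By \eqref{e:deep}, $t_*>1$ and $n\ge1$.

Put $\rho(\tau)=(\gamma^2-A^2\tau^2)_+^{1/2}$. Then
\begin{equation}\label{e:balls}
B_{\rho(ih-t)}(y)\subset F_i\qquad\text{for all }i\ge0\text{ and all }(y,t)\in E'\text{ with }t\le t_*.
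\end{equation}
For $t<t_*$ this is the definition of $t_*$. For $t=t_*$ it follows from Definition \ref{d:cal}(a) and \eqref{e:deep}.

Let $a$ be the function in Definition \ref{d:cal}(b), for this $k$ and $t_*$, at time $nh$. Set
\[
F=F_n-h^2e,\qquad D=\{x\in B_R:\ a(x)<\gamma^2\}\setminus\overline F .
\]
By \eqref{e:deep} and \eqref{e:balls}, $\overline D\subset B_R$ and $D\subset F_n$. The set $F$ is outer minimal for
\[
f(x)=d_{F_{n-1}}(x+h^2e)/h+g(x+h^2e)+s-\eta,
\]
and $|f|\le C$ on $F_n\setminus F$.

\smallskip\noindent
\emph{Step 2: calibration.} Let $x\in B_R\setminus F$ and $(y,t)\in E$ satisfy $t\le t_*$ and $k(\Delta,\tau)\le\gamma^2$, where $\Delta=x-y$ and $\tau=nh-t$. Then $(y,t)\in E'$, and $t>1$ by \eqref{e:deep}. We use \eqref{e:balls} with $|ih-t|\le h$, and then \eqref{e:speed}. This gives
\[
|\Delta|\ge0.99\gamma-(2M'\gamma/A+h^2)|e|\ge0.9\gamma,
\]
and hence $A|\tau|\le\gamma/2$. Applied at the first contact, this shows that the open set $D$ is not empty.

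By \eqref{e:balls} with $i=n$, we have $|\Delta|=\rho(\tau)+O(h^2)$. Thus
\[
\rho(\tau-h)-|\Delta|=hA^2\tau/|\Delta|+O(h^2).
\]
Within distance $O(h)$ of $x$, the ball $B_{\rho(\tau-h)}(y)$ differs by $O(h^2)$ from a half-space with normal $\Delta$. This ball lies in $F_{n-1}$, so
\[
d_{F_{n-1}}(x)\le-hA^2\tau/\mu(\Delta)+O(h^2).
\]
The constants here depend only on $\gamma,A,\sigma,\mu$. Also $|g(x)-g(y)|\le\eta/4$. For small $h$ we conclude that
\[
\frac{A^2\tau}{\mu(\Delta)}-g(y)-s<-f(x)-\frac\eta2=:\Gamma(x).
\]
Definition \ref{d:cal}(b) now gives a field $z\in\partial\sigma(\nabla a)$ with $\dive z\le\eps\Gamma/\beta$ near $\overline D$.

\smallskip\noindent
\emph{Step 3: the set $G=F\cup D$ is almost a lower set.} Let $\sigma_0(q)=\sigma(q)-e\cdot q$. Let $v_1,\dots,v_l$ be the vectors $e-e'$, where $e'\ne e$ is a vertex of $W$. They generate $\cone$, and $-v_i\cdot q\le\sigma_0(q)$. For $m\in\N$ put
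\[
\zeta=\min\{1,m(d_F)_+\},\qquad\chi=\min\{1,m(\gamma^2-a)_+\},\qquad\psi=1-\zeta+\zeta\chi\one_{B_R}.
\]
The function $\zeta\chi\one_{B_R}$ is Lipschitz and supported in $\overline D$. Since $\nabla\zeta\in K_e$, we have $(z-e)\cdot\nabla\zeta\le0$ and $\partial_{v_i}\psi\le\zeta\sigma_0(-\nabla\chi)\one_{B_R}$. Moreover
\[
\int_{B_R}\zeta\,\sigma_0(-\nabla\chi)=-\int_{B_R}\zeta\,(z-e)\cdot\nabla\chi\le-\int_{B_R}(z-e)\cdot\nabla(\zeta\chi)\le\frac\eps\beta\int_{B_R}\zeta\chi\,\Gamma .
\]
As $m\to\infty$, $\psi\to\one_G$ a.e. We obtain, for all $i$ and all $t>0$,
\begin{equation}\label{e:defect}
|(G-tv_i)\setminus G|\le t\,\Pi,\qquad\Pi=\frac\eps\beta\int_D\Gamma\le\frac{C\eps}r|D| .
\end{equation}
In particular $\Pi\ge0$, that is, $\int_Df\le-\eta|D|/2$.

\smallskip\noindent
\emph{Step 4: sorting.} The lower set $\tilde F=F\cup(D-\cone)$ lies between $G$ and $F_n$. The left-hand side of \eqref{e:window} is nondecreasing for $\le$. So \eqref{e:window} and \eqref{e:speed} give $\tilde F\setminus F\subset B_{CR}$.

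On each line parallel to $v_1$, the set $G$ is the union of a half-line and a bounded set. We replace it by the half-line obtained by pushing all its mass in the direction $-v_1$. This operation commutes with translations and fixes $F$ and $\tilde F$. It preserves inclusions, and it does not increase $|G'\setminus G''|$ for any two sets $G',G''$. It therefore preserves \eqref{e:defect}, as well as any monotonicity in a direction $v_i$.

On a line that is changed, the one-dimensional measure of $(G-tv_1)\setminus G$, divided by $t|v_1|$, has lower limit at least $1$ as $t\to0$. By Fatou's lemma and \eqref{e:defect}, these lines have $(N-1)$-dimensional measure at most $C\Pi$. So the volume that is moved is at most $CR\,\Pi$.

Sorting successively along $v_1,\dots,v_l$, we obtain, up to a null set, a lower set $\tilde G$ with $F\subset\tilde G\subset\tilde F$ and $|\tilde G\triangle G|\le CR\,\Pi$. By outer minimality,
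\[
0\le\int_{\tilde G\setminus F}f\le\Bigl(-\frac\eta2+\frac{CR\eps}r\Bigr)|D|.
\]
Since $R\eps\le C_1\iota$, this is a contradiction for small $\iota$.
\end{proof}

\subsection{The effective velocity}

\begin{Definition}\label{d:lower}
Let $|p|=1$. A number $\omega$ is a \emph{lower speed} at $(p,c)$ if $p$ has a neighbourhood $\mathcal U$ in the unit sphere for which almost surely the following holds. For every $r\in(0,1)$ and all small $\eps$, no calibrated flow with data $(c+g(\cdot/\eps),0,\beta)$, $\beta\ge r$, is $(p',\omega,r)$-touched with
\[
p'\in\mathcal U,\qquad\dist(p',\Sigma)\ge|\log\eps|^{-4}.
\]
We denote by $H^-(p,c)$ the supremum of the lower speeds. We set $H^+(p,c)=-\tilde H^-(-p,-c)$, where $\tilde H^-$ is the same quantity for the medium $-g$. Both functions are extended to be positively $1$-homogeneous in $p$.
\end{Definition}

By definition, $H^\pm$ are deterministic and nondecreasing in $c$. On the unit sphere, $H^-(\cdot,c)$ is lower semicontinuous and $H^+(\cdot,c)$ is upper semicontinuous.

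\begin{prop}\label{p:H}
The functions $H^\pm$ are locally bounded, equal $c\mu(p)$ for $p\in\Sigma$, and satisfy
\begin{equation}\label{e:order}
H^-(p,c)\le H^+(p,c)\le H^-(p,c')\qquad\text{for }c<c'.
\end{equation}
If $\inf(c+g)>0$ or $\sup(c+g)<0$, then $H^\pm(p,\cdot)$ are continuous at $c$.
\end{prop}

\begin{proof}
Let $p\notin\Sigma$ be a unit vector. Given $c$, $\eta$ and $\delta$, choose $h$ by Lemma \ref{l:bridge}, and $\omega,\theta$ by Proposition \ref{p:speed}. We apply the lemma with $s=c+7\eta$, speed $\omega-2\delta$, and the largest dyadic $T\le\iota\theta^2/\eps$. We do the same for the medium $-g$. The result is
\begin{equation}\label{e:pinch}
H^-(p,c+7\eta)\ge\omega-2\delta,\qquad H^+(p,c-7\eta)\le\omega+2\delta .
\end{equation}
This gives the second inequality in \eqref{e:order} outside $\Sigma$. It also bounds $H^-$ from below and $H^+$ from above.

Now let $p\in\Sigma$. For $p'$ near $p$ as in Definition \ref{d:lower}, we apply Lemma \ref{l:bridge} and Proposition \ref{p:wall} in the direction $p'$. We take $\theta=|\log\eps|^{-4}/2$, $T$ close to $\eps^{-1/2}$, and $n$ close to $2/(r\eps)$. It follows that every $\omega<\mu(p)(c-3\eta)$ is a lower speed. With symmetry, this gives $H^+(p,c)\le c\mu(p)\le H^-(p,c)$.

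Next we prove $H^-\le H^+$. By semicontinuity we may assume $p\notin\Sigma$. Suppose that $H^+(p,c)<\omega-2\delta<\omega+2\delta<H^-(p,c)$. We choose in turn $\theta$ small, $t_1$ large and $R$ large. Let $u_0=p\cdot x$ in $B_{2R}$, and let $\bx_1=(-\omega t_1p,t_1)$. Fix a typical realization of $g$. By symmetry we may assume that $u_c^\eps(\bx_1)\le0$ along a sequence $\eps\to0$. Let $E$ be given by Lemma \ref{l:cal} with $\lambda=1$, and let
\[
\phi(x,t)=p\cdot x-\theta\sqrt{1+|x|^2}+(\omega+\delta)t .
\]
By Definition \ref{d:cal}(a), $p\cdot x\le C(1+t)$ on $E\cap(\overline{B_R}\times[0,t_1])$. On this set, $\phi\le C'$ wherever $t\le1$ or $|x|\ge R-1$, with $C'$ independent of $t_1$. On the other hand $\phi(\bx_1)\ge\delta t_1/2>C'$. At a maximum point of $\phi$, the set $E$ is therefore $(p',\omega+2\delta,r)$-touched, with $|p'-p|\le2\theta$ and $r$ independent of $\eps$. This is impossible, because $\omega+2\delta$ is a lower speed.

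Finally, let $m=\inf(c+g)>0$ and $s>0$. Let $E$ be a calibrated flow with data $(c+g(\cdot/\eps),0,\beta)$. The set $\{(x,t):(x,(1+s)t)\in E\}$ is calibrated with data $((1+s)(c+g(\cdot/\eps)),0,(1+s)\beta)$. Hence it is also calibrated for the smaller forcing $c+sm+g(\cdot/\eps)$. Touching speeds are multiplied by $1+s$, so
\[
H^-(p,c)\le H^-(p,c+sm)\le(1+s)H^-(p,c).
\]
Thus $H^-(p,\cdot)$ is locally Lipschitz where $\inf(c+g)>0$, and there it equals $H^+$ by \eqref{e:order}. The other case follows by symmetry.
\end{proof}

\subsection{Evolution of general sets}
We now compare $u^\eps_c$ with the effective flow. The directions within $|\log\eps|^{-4}$ of $\Sigma$, which were left out above, are those in which the curvature acts macroscopically. They are handled by an integral estimate.

\begin{prop}\label{p:compare}
Let $c\in\R$, and let $b\le H^-(\cdot,c)$ be continuous and positively $1$-homogeneous. Almost surely, for every initial datum, the solution $v$ of \eqref{e:pde} with $f=0$ satisfies
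\[
\liminf_{\eps\to0}u^\eps_c(\bx_\eps)\ge v(\bx_0)\qquad\text{whenever }\bx_\eps\to\bx_0 .
\]
If instead $b\ge H^+(\cdot,c)$, the reverse inequality holds for the upper limit.
\end{prop}

\begin{proof}
By symmetry we prove only the first statement. We work on an event of full probability on which the following two properties hold for all $\eta,r\in(0,1)$, once $\eps$ is small in terms of $\eta$ and $r$.
\begin{itemize}
\item[(P1)] No calibrated flow with data $(c+g(\cdot/\eps),0,1)$ is $(p,\omega,r)$-touched with $\omega\le b(p)-\eta$ and $\dist(p,\Sigma)\ge|\log\eps|^{-4}$.
\item[(P2)] The average of $g$ on every segment of length $|\log\eps|^2$ in $B_{1/(r\eps)}$ lies in $[-\eta,\eta]$.
\end{itemize}
The first follows from Definition \ref{d:lower} and compactness of the sphere. The second follows from Lemma \ref{l:prob}(i).

Suppose that $u^\eps_c(\bx_\eps)<\lambda<\lambda'<v(\bx_0)$ along a sequence, where $\bx_0=(x_0,t_0)$. Let $E=E^\eps$ be the set of Lemma \ref{l:cal} for $u^\eps_c$ and $\lambda$. Let $Z$ be that for $-v$ and $-\lambda'$; its data are $(0,-b(-\cdot),1)$. For small $\eps$, $\bx_\eps\in E\cap Z$.

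The sets $\{u_0\le\lambda\}$ and $\{u_0\ge\lambda'\}$ are at positive distance, and one of them is bounded. By Definition \ref{d:cal}(a), one of $E$, $Z$ is bounded on bounded time intervals, uniformly in $\eps$.

\smallskip\noindent
\emph{Doubling the variables.} Let $k_0(x,t)=|x|^4+t^2$, and let $(\hat\bx,\hat\bx')$ attain
\[
m_\eps=\min\{k_0(\bx'-\bx)+\delta t:\ \bx=(x,t)\in E,\ \bx'\in Z\}\le\delta(t_0+1).
\]
We fix $\delta>0$ so small that, by Definition \ref{d:cal}(a) and the initial separation, the times $\hat t$ and $\hat t'$ stay away from $0$. From now on constants may depend on $\delta$, but not on $\eps$.

Moving both points backwards in time by a small $s$ gives $(d+C\sqrt s)^4\ge d^4+\delta s$, where $d=|\hat x'-\hat x|$. Hence $d\ge1/C$. Put
\[
\by=\hat\bx'-\hat\bx,\qquad(p,\omega)=Dk_0(\by),\qquad P=(p,\omega-\delta).
\]
Then $|p|\ge1/C$ and $|P|\le C$. By minimality, $E$ is $(p/|p|,(\omega-\delta)/|p|,r)$-touched at $\hat\bx$, with $r$ independent of $\eps$. Define
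\begin{equation}\label{e:Phi}
\Phi(\bx)=m_\eps-\delta t-\min_{\bx'\in Z}\bigl(k_0(\bx'-\bx)+|\bx'-\bx-\by|^2\bigr).
\end{equation}
Then $\Phi\le0$ on $E$ and $\Phi(\hat\bx)=0$. At $\hat\bx$, the only minimizer in \eqref{e:Phi} is $\hat\bx'$.

Fix $\eta>0$, independent of $\eps$, with $5\eta\mu(p)\le\delta$. Let $S$ be a compact subset of a time slice. Suppose that on $S$ every minimizer in \eqref{e:Phi} has $\bx'-\bx$ close enough to $\by$. Definition \ref{d:cal}(b) for $Z$ then gives, after a change of sign, a field $\bar z\in\partial\sigma(\nabla\Phi)$ near $S$ with
\begin{equation}\label{e:zbar}
\dive\bar z\ge\frac{\omega-b(p)}{\mu(p)}-\eta .
\end{equation}

\smallskip\noindent
\emph{Case 1: $\dist(p/|p|,\Sigma)\ge|\log\eps|^{-4}$.} Take $S=\{\hat\bx\}$. Near this point $\nabla\Phi$ is close to $p$, so $\bar z$ is a constant vertex of $W$. By \eqref{e:zbar}, $\omega-\delta\le b(p)-4\delta/5$. For small $\eps$ this contradicts (P1).

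\smallskip\noindent
\emph{Case 2: $\dist(p/|p|,\Sigma)<|\log\eps|^{-4}$.} By Proposition \ref{p:H}, $b(p)\le(c+\eta)\mu(p)$ for small $\eps$. Let $\gamma>0$ be small and independent of $\eps$. On the time slice $t=\hat t+\gamma\eps(\omega-\delta)$ consider
\[
a(x)=\min_{\bx''\in E}\frac{|\bx-\bx''|^2}{2\gamma\eps},\qquad
w(x)=\frac{\Phi(\bx)-a(x)}\eps-\frac\gamma2|P|^2+\gamma^3,\qquad S=\{w\ge0\}.
\]
At $\hat\bx+\gamma\eps P$ we have $w\ge\gamma^3-C\eps$. The points of $S$ are at bounded distance from both $E$ and $Z$, so $S$ lies in a fixed ball. On bounded sets $\Phi$ is Lipschitz, uniformly in $\eps$.

Let $x\in S$, and let $\bx''\in E$ and $\bx'\in Z$ be minimizers for $a$ and for \eqref{e:Phi}. Since $\Phi(\bx)\le C|\bx-\bx''|$, the inequality $w\ge0$ gives $|\bx-\bx''|\le C\gamma\eps$. Hence $k_0(\bx'-\bx)+\delta t\ge m_\eps-C\eps$. As $\Phi(\bx)\ge-C\eps$, we find $|\bx'-\bx-\by|\le C\sqrt\eps$. In particular
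\begin{equation}\label{e:flat}
|\nabla\Phi-p|\le C\sqrt\eps\qquad\text{a.e.\ on }S,
\end{equation}
and \eqref{e:zbar} holds near $S$.

Using $\bx'$ as a competitor for $\Phi(\bx'')\le0$, we also get $\Phi(\bx)\le P\cdot(\bx-\bx'')+C\eps^{3/2}$. Therefore
\[
0\le w(x)\le\gamma^3+C\sqrt\eps-\frac\gamma2\Bigl|\frac{\bx-\bx''}{\gamma\eps}-P\Bigr|^2 .
\]
So at every minimizer the gradient of the kernel defining $a$ is within $2\gamma$ of $P$. Moreover $|g(x/\eps)-g(x''/\eps)|\le C\gamma$. For small $\gamma$, Definition \ref{d:cal}(b) gives a field $z\in\partial\sigma(\nabla a)$ near $S$ with
\begin{equation}\label{e:z}
\dive z\le\frac{\omega-\delta}{\mu(p)}-c-g(x/\eps)+\eta .
\end{equation}
Combined with \eqref{e:zbar}, this yields $\dive(z-\bar z)\le-2\eta-g(x/\eps)$.

We test this inequality with $\chi=w_+^q$, where $q=|\log\eps|$. Since $(z-\bar z)\cdot(\nabla a-\nabla\Phi)\ge0$,
\begin{equation}\label{e:kato}
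\int\chi\,\bigl(2\eta+g(x/\eps)\bigr)\,dx\le0 .
\end{equation}

We now show that $\chi$ is almost invariant in one direction. Let $\bar p\in\Sigma$ be nearest to $p$, and let $[z_0-\xi,z_0+\xi]$ be an edge of $W$ contained in $\partial\sigma(\bar p)$. The function $\sigma_0(p')=\sigma(p')-z_0\cdot p'$ vanishes at $\bar p$ and satisfies $\sigma_0(p')\ge|\xi\cdot p'|$. By \eqref{e:flat}, $\sigma_0(\nabla\Phi)\le Cq^{-4}$ on $S$. By \eqref{e:z}, $\dive z\le C$. Hence
\begin{align*}
\int qw_+^{q-1}\sigma_0(\nabla a)&=\int qw_+^{q-1}(z-z_0)\cdot\nabla\Phi-\eps\int(z-z_0)\cdot\nabla\chi\\
&\le Cq^{-3}\int w_+^{q-1}+C\eps\int\chi .
\end{align*}
Since $\eps|\partial_\xi\chi|\le qw_+^{q-1}(\sigma_0(\nabla a)+\sigma_0(\nabla\Phi))$, the same bound holds for $\eps\int|\partial_\xi\chi|$.

In \eqref{e:kato} we replace $g(\cdot/\eps)$ by its average over segments of length $\eps q^2$ parallel to $\xi$. The error is at most $C\eps q^2\int|\partial_\xi\chi|$. By (P2),
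\[
\eta\int w_+^q\le\frac Cq\int w_+^{q-1}+C\eps q^2\int w_+^q .
\]
H\"older's inequality gives $\|w_+\|_{L^q}\le C/q\to0$. But $w_+$ is $C/\eps$-Lipschitz and its maximum is at least $\gamma^3/2$. So $\|w_+\|_{L^q}\ge\eps^{N/q}/C=e^{-N}/C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Set $H=H^-$. By \eqref{e:order}, for each $p$ the functions $H^\pm(p,\cdot)$ agree except at the jumps of $H(p,\cdot)$. So $H_I$ is the average of both $H^-$ and $H^+$. By Fatou's lemma it is both lower and upper semicontinuous. With Proposition \ref{p:H}, this proves (i).

If $c$ is as in (iii), then $H^-(\cdot,c)=H^+(\cdot,c)$, and this function is continuous. Statement (iii) follows from Propositions \ref{p:compare} and \ref{p:H}.

For $I=[c_1,c_2]$ we have $H^+(\cdot,c_1)\le H_I\le H^-(\cdot,c_2)$. We apply Proposition \ref{p:compare} to all $I$ with rational endpoints, and use the monotonicity of $u^\eps_c$ in $c$. Almost surely, for all $c$ and $u_0$, the lower and upper relaxed limits of $u^\eps_c$ then lie between
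\[
\underline v_c=\sup_{I\subset(-\infty,c)}v_I\qquad\text{and}\qquad\overline v_c=\inf_{I\subset(c,\infty)}v_I .
\]
By comparison, the same holds for the relaxed limits of $v_{[c-\eta,c+\eta]}$, and $\underline v_c\le\overline v_c\le\underline v_{c'}$ for $c<c'$. So, for a fixed datum and a fixed point, $\underline v_c=\overline v_c$ for all but countably many $c$.

Let $\mathcal N$ be the union of these exceptional sets over a countable dense set of points and a countable uniformly dense set of data. For $I$ in a bounded range the functions $v_I$ are equicontinuous. In space this follows from translation invariance, and in time from Lemma \ref{l:cal} applied to $\pm v_I$. They also depend on $u_0$ in a $1$-Lipschitz way. Hence $\underline v_c=\overline v_c$ everywhere, for every datum and every $c\notin\mathcal N$. This proves (ii).
\end{proof}

\begin{rk}[Blocking]\label{r:pin}
The effective law is in general not the averaged law $v=\mu(\nu)(\kappa_\sigma+c)$. To see this we use percolation, as in \cite{DDS}. Fix a unit vector $p\notin\Sigma$, and take $g$ as in \eqref{e:example}, with $\xi(X_0)=-1$ with probability close to one.

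Tile $\R^N$ by wide boxes orthogonal to $p$. Call a box open if $g=-1$ on a sufficiently large neighbourhood of it. By \cite{LSS}, the open boxes dominate an independent percolation with parameter close to one. By \cite{DDGHS}, they almost surely contain a discrete Lipschitz graph whose height has exponential tails. Interpolation gives a proper lower set $F$ whose boundary deviates sublinearly from $p^\perp$, and such that $g=-1$ within distance $1$ of $\partial F$.

For $s<1$ and small $h$ we have $d_F/h+g+s<0$ on $F$. So the canonical evolution of $F$ contains $F$ at all times. A point of $F$ is therefore not $(\omega',s)$-fast at large scales for any $\omega'>0$. Thus $\omega\le\delta$ in \eqref{e:pinch} whenever $c+6\eta<1$. It follows that
\[
H(p,c)\le0<c\mu(p)\qquad\text{for all }0<c<1 .
\]
In the same medium, flat fronts with normal $\nu\in\Sigma$ recede with the averaged speed $c\mu(\nu)$.
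\end{rk}

\begin{thebibliography}{99}

\bibitem{ATW} F.~Almgren, J.~E.~Taylor, L.~Wang, \emph{Curvature-driven flows: a variational approach}, SIAM J. Control Optim. 31 (1993), 387--438.

\bibitem{AC} S.~Armstrong, P.~Cardaliaguet, \emph{Stochastic homogenization of quasilinear Hamilton--Jacobi equations and geometric motions}, J. Eur. Math. Soc. 20 (2018), 797--864.

\bibitem{BKS} I.~Benjamini, G.~Kalai, O.~Schramm, \emph{First passage percolation has sublinear distance variance}, Ann. Probab. 31 (2003), 1970--1978.

\bibitem{BT} T.~Bodineau, A.~Teixeira, \emph{Interface motion in random media}, Comm. Math. Phys. 334 (2015), 843--865.

\bibitem{BMN} A.~Braides, A.~Malusa, M.~Novaga, \emph{Crystalline evolutions with rapidly oscillating forcing terms}, arXiv:1707.03342.

\bibitem{CNV} A.~Cesaroni, M.~Novaga, E.~Valdinoci, \emph{Curvature flow in heterogeneous media}, arXiv:1003.3366.

\bibitem{CMNP1} A.~Chambolle, M.~Morini, M.~Novaga, M.~Ponsiglione, \emph{Existence and uniqueness for anisotropic and crystalline mean curvature flows}, J. Amer. Math. Soc. 32 (2019), 779--824.

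\bibitem{CMNP2} A.~Chambolle, M.~Morini, M.~Novaga, M.~Ponsiglione, \emph{Generalized crystalline evolutions as limits of flows with smooth anisotropies}, Anal. PDE 12 (2019), 789--813.

\bibitem{CEL} D.~Cordero-Erausquin, M.~Ledoux, \emph{Hypercontractive measures, Talagrand's inequality, and influences}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2050, Springer, 2012, 169--189.

\bibitem{CL} M.~G.~Crandall, T.~M.~Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971), 265--298.

\bibitem{DDGHS} N.~Dirr, P.~W.~Dondl, G.~R.~Grimmett, A.~E.~Holroyd, M.~Scheutzow, \emph{Lipschitz percolation}, Electron. Commun. Probab. 15 (2010), 14--21.

\bibitem{DDS} N.~Dirr, P.~W.~Dondl, M.~Scheutzow, \emph{Pinning of interfaces in random media}, Interfaces Free Bound. 13 (2011), 411--421.

\bibitem{FI} J.~Fischer, J.~Ingmanns, \emph{Quantitative homogenization of forced geometric motions through random fields of obstacles}, arXiv:2603.12179.

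\bibitem{Gi} Y.~Giga, \emph{Surface Evolution Equations. A Level Set Approach}, Birkh\"auser, Basel, 2006.

\bibitem{GP1} Y.~Giga, N.~Po\v z\'ar, \emph{Approximation of general facets by regular facets with respect to anisotropic total variation energies and its application to the crystalline mean curvature flow}, Comm. Pure Appl. Math. 71 (2018), 1461--1491; arXiv:1702.05220.

\bibitem{GP2} Y.~Giga, N.~Po\v z\'ar, \emph{Viscosity solutions for the crystalline mean curvature flow with a nonuniform driving force term}, arXiv:2006.04375.

\bibitem{GGLRS} O.~Goldreich, S.~Goldwasser, E.~Lehman, D.~Ron, A.~Samorodnitsky, \emph{Testing monotonicity}, Combinatorica 20 (2000), 301--337.

\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann, A.~M.~Stacey, \emph{Domination by product measures}, Ann. Probab. 25 (1997), 71--95.

\bibitem{MN} A.~Malusa, M.~Novaga, \emph{Crystalline evolutions in chessboard-like microstructures}, arXiv:1710.06775.

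\end{thebibliography}

\end{document}
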